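\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REV}{\mathrm{Rev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vDs}{\mathbf{D}^{*}}
\newcommand{\vDh}{\widehat{\mathbf{D}}}
\newcommand{\vDt}{\widetilde{\mathbf{D}}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\hv}{\widehat{v}}

\title{\bf Robust Learning of Optimal Auctions, One Bidder at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the design of single-item auctions when each bidder's value distribution is known only up to an adversarial perturbation in Kolmogorov--Smirnov distance. Guo, Jordan and Zampetakis showed that, under a total perturbation $A$, the seller can secure a fraction $1-\tilde O(A)$ of the optimal revenue for distributions with monotone hazard rate (MHR), and a fraction $1-5\sqrt A$ for regular distributions. We give a short proof of both guarantees that relies only on Myerson's theorem. It replaces the bidders one at a time, which leaves a pricing problem with a single buyer, and then caps the seller's markup. The resulting fractions are $1-2eA$ and $1-\sqrt{8A}$, so the logarithmic factor for MHR bidders is unnecessary. We also rederive the accompanying revenue lower bounds and sample complexity upper bounds.
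\end{abstract}

\section{Introduction}

A seller who knows the distributions of her bidders' independent values can maximize her revenue by running Myerson's auction \cite{Mye81}. In practice these distributions are estimated from data, and much is known about how many clean samples the seller needs \cite{CR14,DHP16,GHZ19}. If the data can be manipulated, however, no number of samples reveals the true distributions. When values are unbounded, a tiny amount of misplaced probability can push the reserve price so high that the item is almost never sold.

Guo, Jordan and Zampetakis \cite{GJZ21} determined the cost of such corruption for MHR and regular bidders. Their algorithm runs Myerson's auction for the most pessimistic prior consistent with the observations. Its analysis combines strong and weak revenue monotonicity, an extreme-value theorem for MHR bidders \cite{CD11}, a truncation theorem for regular bidders \cite{DHP16}, and a perturbation bound for increasing functions of independent variables. A separate argument treats a single MHR bidder. How much of this is needed?

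We show that it is enough to understand one buyer facing a seller who values the item at some $z\ge0$. In the auction, $z$ is the best virtual value among the other bidders. An error of $\beta$ in the probability of sale at price $p$ costs this seller only $\beta(p-z)$. Thus the quantity to control is the \emph{markup} $p-z$. For MHR and regular buyers, this takes a few lines of one-variable convexity.

\subsection{Our results}

Let $A$ be the sum of the bidders' corruption levels.
\begin{enumerate}
\item We reprove the main result of \cite{GJZ21} (their Theorems 3.6 and 3.8), for the same algorithm and with better bounds. The revenue is at least a fraction $1-2eA$ of the optimum for MHR bidders (Theorem~\ref{thm:mhr}), and at least $1-\sqrt{8A}$ for regular bidders (Theorem~\ref{thm:reg}). For several MHR bidders, the loss obtained in \cite{GJZ21} is $O(A\log(1/A))$. Our entire proof is in Section~\ref{sec:pop}, including the monotonicity property that it uses.
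\item We give direct proofs of their revenue lower bounds (Theorems~\ref{thm:mhr-lb} and~\ref{thm:reg-lb}) and deduce their sample complexity upper bounds (Theorem~\ref{thm:samples}). These supplements play no part in the main proof. We do not revisit their sample complexity lower bound.
\end{enumerate}

\subsection{Related work}

\paragraph{Learning optimal auctions from samples.}
Optimizing against a stochastically dominated estimate is the approach of Roughgarden and Schrijvers \cite{RS16} and of Guo, Huang and Zhang \cite{GHZ19}. The latter justify it by the strong revenue monotonicity theorem of Devanur, Huang and Psomas \cite{DHP16}. Our Lemma~\ref{lem:mono} is that theorem for a single item, and our proof is a condensed form of their coupling and amortization argument. The scale $\OPT/\varepsilon$ at which we cap markups for regular bidders is the one at which they truncate values. Our lower bounds follow the template of \cite{CR14,GHZ19}, as do those of \cite{GJZ21}.

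\paragraph{Robustness of learning optimal auctions.}
Additive guarantees for bounded values were given by Cai and Daskalakis \cite{CD17} and by Brustle, Cai and Daskalakis \cite{BCD20}. For unbounded MHR and regular values, the only earlier proof we know is that of \cite{GJZ21}. It also changes one bidder at a time, but it does so for the realized revenue of a fixed auction, after truncation.\footnote{That step treats the realized revenue of Myerson's auction as increasing in the bids, which can fail for asymmetric bidders. With priors uniform on $[0,1]$ and $[0,2]$, the bids $(0.6,1.2)$ yield $1.1$ and the bids $(0.9,1.2)$ yield $0.7$. Our proof does not use this property.} We do it for the optimal revenue.

\paragraph{Auctions and monopoly pricing.}
The reduction of auctions to one-buyer problems goes back to Bulow and Roberts \cite{BR89}; see also \cite{AFHH13}. Lemma~\ref{lem:hybrid} is an approximate version of the standard proof that the increasing convex order is preserved by maxima of independent variables \cite{SS07}. Our MHR estimate is a variant of the fact that the monopoly price sells with probability at least $1/e$ \cite{HMS08}. The property of regular distributions that we use is the inscribed triangle property of \cite{HR14}, called quasi-regularity by Feng and Jin \cite{FJ24}. Our contribution is to combine these ideas through the markup.

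\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model and states Myerson's theorem. Section~\ref{sec:pop} proves the main result, Section~\ref{sec:samples} turns to samples, and Section~\ref{sec:concl} concludes. The appendices prove the supplements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Auction models}

\noindent\textbf{Single-bidder setting.}
We describe a distribution $\D$ on $[0,\infty)$ by its tail $Q(p)=\Pr[v\ge p]$, and write $F=1-Q$. The Kolmogorov--Smirnov distance is $d_k(\D,\D')=\sup_p|Q(p)-Q'(p)|$. For a seller who values the item at $z\ge0$, the payoff from price $p$ and the best payoff are
\[
u(p;z)=z+(p-z)Q(p)=pQ(p)+zF(p),\qquad W(z)=\sup_{p\ge z}u(p;z).
\]
The revenue curve is $R(q)=q\max\{p:Q(p)\ge q\}$ for $0<q\le1$, with $R(0)=0$. For bounded $\D$, the \emph{ironed virtual value} $\phi(v)$ is the right derivative of the least concave majorant of $R$ at $q=\D((v,\infty))$, or $-\infty$ if $q=1$.

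\medskip\noindent\textbf{Multi-bidder setting.}
One item is offered to $n$ bidders with values drawn from $\vD=\D_1\times\dots\times\D_n$. Mechanisms are dominant-strategy incentive compatible (DSIC) and individually rational (IR), and without loss of generality their payments are nonnegative. The true prior $\vDs$ is hidden. The seller is given a product distribution $\vDt$ and numbers $\alpha_i>0$ with $d_k(\D_i^*,\widetilde\D_i)\le\alpha_i$. We put $A=\sum_i\alpha_i$.

\medskip\noindent\textbf{Revenue objective.}
Let $\REV(M,\vD)$ be the expected revenue of $M$, and let $\OPT(\vD)$ be its supremum over mechanisms. Offering one price $H$ to the bidders in turn shows that
\begin{equation}\label{eq:post}
H\Bigl(1-\prod_iF_i(H)\Bigr)\le\OPT(\vD).
\end{equation}
For bounded $\vD$, \emph{Myerson's auction} $M_{\vD}$ sells to the bidder whose bid has the largest nonnegative ironed virtual value, if there is one. Ties are broken in a fixed order, and the winner pays the infimum of her winning bids. The following classical theorem is the only auction theory we import. See \cite{MS10} for distributions without densities and \cite{DHP16,GHZ19} for the formulation through revenue curves.

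\begin{theorem}[Myerson \cite{Mye81}]\label{thm:mye}
Let $\vD$ be a bounded product distribution.
\begin{enumerate}
\item[(a)] Each $\phi_i$ is nondecreasing, and $\phi_i(v)\le v$.
\item[(b)] In any mechanism, with the other bids fixed, bidder $i$'s expected payment is at most $\E[\phi_i(v_i)x_i]$, where $x_i$ is her allocation probability. Equality holds for $M_{\vD}$.
\item[(c)] $\OPT(\vD)=\E\max\{0,\phi_1(v_1),\dots,\phi_n(v_n)\}$, and $W_i(z)=\E\max\{z,\phi_i(v_i)\}$ for all $z\ge0$.
\end{enumerate}
\end{theorem}

\subsection{Monotone hazard rate (MHR) and regular distributions}

A distribution is \emph{MHR} if $-\ln Q$ is convex on $[0,\infty)$, and \emph{regular} if $1/Q$ is convex there. Following \cite{GJZ21}, we call these the \emph{link functions}. They may take the value $+\infty$, so an atom at the top of the support is allowed.

For a distribution with density $f$, these are the usual definitions. The derivative of $-\ln Q$ is the hazard rate $f/Q$. The slope of $R$ is the virtual value $v-Q(v)/f(v)$, so the virtual value is nondecreasing exactly when $R$ is concave. Finally, the perspective map $(q,r)\mapsto(r/q,1/q)$ takes the region under $R$ onto the epigraph of $1/Q$, and both it and its inverse preserve convexity.

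Every MHR distribution is regular. Regular bidders have $\OPT(\vD)\le\sum_i\sup R_i<\infty$, because a nonnegative concave function on $(0,1]$ is bounded.

\section{The Population Model}\label{sec:pop}

In this section the seller knows $\vDt$ exactly. We abbreviate $\OPT=\OPT(\vDs)$. The symbols $Q_i,F_i,u_i,W_i,\phi_i$ refer to the true distribution $\D_i^*$, and their hatted versions refer to the seller's estimate.

\subsection{Robust Myerson auction in the population model}

\begin{quote}
\textbf{Algorithm 1} (Guo, Jordan and Zampetakis \cite{GJZ21}). For each $i$, let $\hQ_i$ be the pointwise infimum of the tails of all MHR (respectively, regular) distributions within distance $\alpha_i$ of $\widetilde\D_i$. Output $M_{\vDh}$, where $\vDh$ is the product distribution with these tails.
\end{quote}
The algorithm is stated in \cite{GJZ21} as maximizing the link function, which is equivalent. We need only the following property of its estimate.

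\begin{definition}
A \emph{lower estimate} of $\vDs$ is a bounded product distribution $\vDh$ such that $Q_i-2\alpha_i\le\hQ_i\le Q_i$ for all $i$.
\end{definition}

Algorithm 1 produces a lower estimate. Indeed, $\hQ_i\le Q_i$ because $\D_i^*$ takes part in the infimum, and $\hQ_i\ge\tQ_i-\alpha_i\ge Q_i-2\alpha_i$. For boundedness, choose $T$ with $\tQ_i(T)\le\alpha_i$. Adding $K(p-T)^+$ to the link function of $\D_i^*$ keeps it in its class and within distance $\alpha_i$ of $\widetilde\D_i$. Letting $K\to\infty$ gives $\hQ_i(p)=0$ for $p>T$.

The plain shift $\hQ_i(p)=(\tQ_i(p)-\alpha_i)^+$ for $p>0$ is a lower estimate too, so the seller does not even need to know the class.

The first lemma lets us evaluate the auction on the estimate rather than on the truth.

\begin{lemma}[Strong revenue monotonicity \cite{DHP16}]\label{lem:mono}
If $\vDh$ is bounded and $\hQ_i\le Q_i$ for all $i$, then $\REV(M_{\vDh},\vDs)\ge\OPT(\vDh)$.
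\end{lemma}

\begin{proof}
Couple $v_i\sim\D_i^*$ and $\hv_i\sim\widehat\D_i$ so that $\hv_i\le v_i$, independently over $i$. Run $M_{\vDh}$ on the true values, and let $z_i$ be the maximum of $0$ and the numbers $\hphi_j(v_j)$ for $j\ne i$.

Fix the values of the bidders other than $i$. The winning bids of $i$ form a half-line $I$, possibly empty, with $\{\hphi_i>z_i\}\subseteq I\subseteq\{\hphi_i\ge z_i\}$. Her price $p=\inf I$ is at least $z_i$ by Theorem~\ref{thm:mye}(a). Hence her expected payment is
\[
p\Pr[v_i\in I]\ \ge\ (p-z_i)\Pr[\hv_i\in I]+z_i\Pr[v_i\in I]
\ =\ \E\bigl[(\hphi_i(\hv_i)-z_i)^++z_i\mathbf 1\{i\text{ wins}\}\bigr],
\]
where the equality is Theorem~\ref{thm:mye}(b). If $I$ is empty, the payment and the last expression are both zero.

Now sum the bracketed terms over $i$. All are nonnegative, and the term of the winner $w$ is
\[
\max\{\hphi_w(\hv_w),z_w\}\ \ge\ \max\{0,\hphi_1(\hv_1),\dots,\hphi_n(\hv_n)\}.
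\]
If nobody wins, the right-hand side is zero. Its expectation is $\OPT(\vDh)$.
\end{proof}

The second lemma reduces the comparison of optimal revenues to a question about one buyer.

\begin{lemma}[One bidder at a time]\label{lem:hybrid}
Let $\vDh$ be a lower estimate, let $H\ge0$, and let $\lambda_1,\dots,\lambda_n\in[0,1]$. Suppose that
\begin{equation}\label{eq:cap}
u_i(z+H;z)\ge\lambda_i\,u_i(p;z)\qquad\text{for all $i$, all $z\ge0$ and all $p\ge z+H$.}
\end{equation}
Then $\OPT(\vDh)\ge\lambda_1\cdots\lambda_n\,\OPT-2AH$.
\end{lemma}

\begin{proof}
By \eqref{eq:cap}, prices in $[z,z+H]$ already achieve $\lambda_iW_i(z)$. At such a price, replacing $Q_i$ by $\hQ_i$ costs at most $2\alpha_iH$. Thus
\begin{equation}\label{eq:W}
\widehat W_i(z)\ge\lambda_iW_i(z)-2\alpha_iH\qquad\text{for all }z\ge0.
\end{equation}
Suppose first that $\vDs$ is bounded. Take all the $v_i\sim\D_i^*$ and $\hv_i\sim\widehat\D_i$ independent, and set
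\[
V_k=\E\max\{0,\hphi_1(\hv_1),\dots,\hphi_k(\hv_k),\phi_{k+1}(v_{k+1}),\dots,\phi_n(v_n)\}.
\]
Let $Z$ be the maximum of all these entries except that of bidder $k$. Conditioning on $Z$ and using Theorem~\ref{thm:mye}(c) and \eqref{eq:W}, we get
\[
V_k=\E\,\widehat W_k(Z)\ \ge\ \lambda_k\,\E\,W_k(Z)-2\alpha_kH=\lambda_kV_{k-1}-2\alpha_kH.
\]
Since $V_0=\OPT$ and $V_n=\OPT(\vDh)$, iterating gives the claim.

If $\vDs$ is unbounded, apply this argument to the values $\min\{v_i,T\}$. Doing so only decreases $W_i$, so \eqref{eq:W} still holds. On these values, any mechanism earns at least what it earns under $\vDs$ on the event $\{\max_iv_i\le T\}$. Let $T\to\infty$ and use monotone convergence.
\end{proof}

It remains to verify \eqref{eq:cap} for the two classes. We may assume that $\OPT>0$.

\subsection{Analysis for MHR distributions}

\begin{theorem}\label{thm:mhr}
Suppose every $\D_i^*$ is MHR. For every lower estimate $\vDh$, and in particular for that of Algorithm 1,
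\[
\REV(M_{\vDh},\vDs)\ge\Bigl(1-2e\sum_{i=1}^n\alpha_i\Bigr)\OPT(\vDs).
\]
\end{theorem}

\begin{proof}
Take $H=e\cdot\OPT$, so that $Q_i(H)\le1/e$ by \eqref{eq:post}. The convex function $-\ln Q_i$ vanishes at $0$ and is at least $1$ at $H$. It therefore grows at rate at least $1/H$ beyond $H$. For $z,s\ge0$, this gives
\[
(H+s)\,Q_i(z+H+s)\le(H+s)\,e^{-s/H}Q_i(z+H)\le H\,Q_i(z+H).
\]
This is \eqref{eq:cap} with $\lambda_i=1$. Lemmas~\ref{lem:mono} and~\ref{lem:hybrid} give revenue at least $\OPT-2AH=(1-2eA)\OPT$.
\end{proof}

The next result, essentially Theorem 3.7 of \cite{GJZ21}, shows that a loss linear in $A$ is unavoidable, up to a factor $\log n$ when the corruption is spread evenly. Its proof is in Appendix~\ref{app:lb}.

\begin{theorem}\label{thm:mhr-lb}
Let $n\ge1$, $\alpha_1=\dots=\alpha_n=\alpha$ and $\gamma=\min\{n\alpha,1/8\}$. There is an input $\vDt$ such that, for every mechanism $M$, some MHR prior $\vDs$ consistent with $\vDt$ has
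$\REV(M,\vDs)\le\bigl(1-\Omega(\gamma/(1+\ln n))\bigr)\OPT(\vDs)$.
\end{theorem}

\subsection{Analysis for regular distributions}

\begin{theorem}\label{thm:reg}
Suppose every $\D_i^*$ is regular. For every lower estimate $\vDh$, and in particular for that of Algorithm 1,
\[
\REV(M_{\vDh},\vDs)\ge\Bigl(1-\sqrt{8\textstyle\sum_{i=1}^n\alpha_i}\,\Bigr)\OPT(\vDs).
\]
\end{theorem}

\begin{proof}
We may assume $2A<1$. Take $H=\OPT/\sqrt{2A}$ and $\lambda_i=F_i(H)$, so that $\prod_i\lambda_i\ge1-\sqrt{2A}>0$ by \eqref{eq:post}. The function $F_i/Q_i=1/Q_i-1$ is convex and vanishes at $0$, so its ratio to $p$ is nondecreasing. Hence
\[
\frac{u_i(p;z)}{F_i(p)}=z+\frac{p\,Q_i(p)}{F_i(p)}
\]
is nonincreasing in $p\ge H$. For $p\ge z+H$, it follows that
\[
u_i(z+H;z)\ge\frac{F_i(z+H)}{F_i(p)}\,u_i(p;z)\ge\lambda_i\,u_i(p;z).
\]
This is \eqref{eq:cap}. Lemmas~\ref{lem:mono} and~\ref{lem:hybrid} give revenue at least $(1-\sqrt{2A})\OPT-2AH=(1-\sqrt{8A})\OPT$.
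\end{proof}

The square root is necessary, as in Theorem 3.9 of \cite{GJZ21}. The proof is again in Appendix~\ref{app:lb}.

\begin{theorem}\label{thm:reg-lb}
Let $n$, $\alpha$ and $\gamma$ be as in Theorem~\ref{thm:mhr-lb}. There is an input $\vDt$ such that, for every mechanism $M$, some regular prior $\vDs$ consistent with $\vDt$ has
$\REV(M,\vDs)\le\bigl(1-\Omega(\sqrt\gamma)\bigr)\OPT(\vDs)$.
\end{theorem}

\section{Finite Samples}\label{sec:samples}

Now the seller sees only $m$ independent samples from $\vDt$. Fix a failure probability $\delta\in(0,1)$, and put
\[
\eta=\frac{\ln(2mn/\delta)}{m},\qquad s(q)=\bigl(q-\sqrt{2q(1-q)\eta}-4\eta\bigr)^+.
\]
\begin{quote}
\textbf{Algorithm 2} (Guo, Jordan and Zampetakis \cite{GJZ21}). Let $E_i$ be bidder $i$'s empirical tail. Set $S_i(0)=1$ and $S_i(p)=(s(E_i(p))-\alpha_i)^+$ for $p>0$. Let $\hQ_i$ be the tail whose link function is the greatest convex minorant of that of $S_i$. Output $M_{\vDh}$.
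\end{quote}
With enough samples, this is a lower estimate for corruption levels $O(\alpha_i)$. We thus recover Theorems 4.3 and 4.4 of \cite{GJZ21}, with no logarithm in the MHR revenue loss. The details are in Appendix~\ref{app:samples}.

\begin{theorem}\label{thm:samples}
Suppose $m/\ln(2mn/\delta)\ge\max_i\alpha_i^{-2}$. With probability at least $1-\delta$, Algorithm 2 earns at least $(1-O(A))\OPT(\vDs)$ for MHR bidders and at least $(1-O(\sqrt A))\OPT(\vDs)$ for regular bidders. For a single regular bidder, $m/\ln(2m/\delta)\ge\alpha_1^{-3/2}$ suffices.
\end{theorem}

\section{Conclusions}\label{sec:concl}

The robustness of Myerson's auction comes down to the effect of a markup cap on a single buyer. A cap of $e\cdot\OPT$ costs nothing for MHR buyers. For regular buyers, a cap $H$ costs a factor $F_i(H)$ each, and one posted price bounds the product of these factors. For MHR bidders with equal corruption levels, a factor of $\log n$ still separates Theorems~\ref{thm:mhr} and~\ref{thm:mhr-lb}.

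\appendix

\section{Proof of Optimality for the Upper Bounds}\label{app:lb}

We construct two priors $\vD^0$ and $\vD^1$. Under $\vD^t$ there are $k=\max\{n-1,1\}\ge n/2$ ordinary bidders, each with tail $Q^t$ and virtual value $\phi^t$. If $n\ge2$, the remaining bidder has a fixed value $z>0$, which is also her virtual value. If $n=1$, we set $z=0$. The two tails vanish beyond a point $T$ and differ by at most $\alpha$, so both priors are consistent with $\vDt=\vD^0$. The \emph{regret} of $M$ under $\vD^t$ is $\OPT(\vD^t)-\REV(M,\vD^t)$.

\begin{lemma}\label{lem:two}
Suppose that $Q^0=Q^1$ on $[0,a]$, that $nQ^0(a)\le2/3$, and that both virtual values are at most $z$ below $a$. Suppose that on $(a,T)$ both densities are at least $\rho$ and $\phi^0+\Delta\le z\le\phi^1-\Delta$, where $\Delta>0$. Then the two regrets of any mechanism sum to at least $n\rho(T-a)\Delta/6$.
\end{lemma}

\begin{proof}
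By Theorem~\ref{thm:mye}, each regret is at least the expectation of the nonnegative quantity $\max\{0,\phi_1,\dots,\phi_n\}-\sum_j\phi_jx_j$. Consider a profile in which ordinary bidder $i$ lies in $(a,T)$ and all other ordinary bidders lie below $a$. There this quantity is at least $x_i\Delta$ under $\vD^0$ and at least $(1-x_i)\Delta$ under $\vD^1$. On these profiles, taken over all $i$, both priors dominate a common measure of mass
\[
k\rho(T-a)\bigl(1-Q^0(a)\bigr)^{k-1}\ge\frac n2\cdot\rho(T-a)\cdot\frac13.
\]
Integrating $x_i\Delta+(1-x_i)\Delta=\Delta$ against this measure proves the lemma.
\end{proof}

\subsection{MHR distributions: proof of Theorem~\ref{thm:mhr-lb}}

Let $z=\ln n$, $T=z+3/4$ and $a=T-\gamma$. On $[0,T]$ define
\[
Q^0(p)=e^{-p},\qquad Q^1(p)=e^{-p-(p-a)^+}.
\]
Both are MHR. We have $nQ^0(a)\le e^{-5/8}<2/3$, and the tails differ by at most $\gamma Q^0(a)\le\alpha$. Below $T$ we have $\phi^0(v)=v-1\le z-1/4$. On $(a,T)$ we have $\phi^1(v)=v-1/2\ge z+1/8$, and both densities are at least $e^{-T}\ge1/(3n)$. By Lemma~\ref{lem:two}, one of the regrets is $\Omega(\gamma)$. Both optimal revenues are at most $T\le1+\ln n$. \qed

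\subsection{Regular distributions: proof of Theorem~\ref{thm:reg-lb}}

Let $z=1/2$ if $n\ge2$, and let $a=\sqrt{2/\gamma}\ge4$ and $T=2a$. Define $Q^0(p)=1/(1+np)$ on $[0,T]$. Let $Q^1=Q^0$ on $[0,a]$, and let $Q^1(p)=Q^0(a)(a-1)/(p-1)$ on $[a,T]$. The slope of $1/Q^1$ increases at $a$, so both are regular. We have $nQ^0(a)\le1/4$, and for $p\in[a,T]$,
\[
0\le Q^0(p)-Q^1(p)=Q^0(a)\,\frac{(p-a)(1+1/n)}{(p+1/n)(p-1)}\le\frac{2}{na^2}\le\alpha.
\]
Here $\phi^0=-1/n$ below $T$ and $\phi^1=1$ on $(a,T)$, so we may take $\Delta=1/2$. Both densities on $(a,T)$ are at least $1/(16na^2)$. By Lemma~\ref{lem:two}, one of the regrets is $\Omega(1/a)=\Omega(\sqrt\gamma)$. Both optimal revenues are at most $z+k\sup_ppQ^0(p)\le3/2$. \qed

\section{Proofs of Sample Complexity Bounds}\label{app:samples}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
We use the following consequence of Bernstein's inequality \cite[Lemmas 5 and 6]{GHZ19}. With probability at least $1-\delta$, for all $i$ and at every price,
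\[
|E_i-\tQ_i|\le\sqrt{2\tQ_i(1-\tQ_i)\eta}+\eta\qquad\text{and}\qquad s(E_i)\le\tQ_i.
\]
Assume this event. Then $S_i\le Q_i$, so the link function of $\D_i^*$ is a convex minorant of that of $S_i$. Hence $S_i\le\hQ_i\le Q_i$. Moreover, $\hQ_i$ vanishes beyond the largest sample.

The first inequality gives $E_i\le2\tQ_i+2\eta$, and hence $s(E_i)\ge\tQ_i-O((\tQ_i\eta)^{1/2}+\eta)$. Since $|\tQ_i-Q_i|\le\alpha_i$ and $\sqrt{\alpha_i\eta}\le\alpha_i+\eta$, there is an absolute constant $C$ such that
\begin{equation}\label{eq:sample}
Q_i-C\bigl(\alpha_i+\sqrt{Q_i\eta}+\eta\bigr)\le\hQ_i\le Q_i.
\end{equation}
We may assume $\alpha_i\le1$. If $\eta\le\alpha_i^2$ for all $i$, then $\vDh$ is a lower estimate for the levels $3C\alpha_i/2$. Theorems~\ref{thm:mhr} and~\ref{thm:reg} now give the first claim.

For one regular bidder, write $\alpha=\alpha_1<1$, suppose $\eta\le\alpha^{3/2}$, and take $H=\OPT/\sqrt\alpha$. As in the proof of Theorem~\ref{thm:reg}, with $z=0$, some price $p\le H$ has
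\[
pQ_1(p)\ge F_1(H)\,\OPT\ge(1-\sqrt\alpha)\,\OPT.
\]
By \eqref{eq:sample} and $pQ_1(p)\le\OPT$,
\[
pQ_1(p)-p\hQ_1(p)\le C\bigl(H\alpha+\sqrt{H\cdot\OPT\cdot\eta}+H\eta\bigr)\le3C\sqrt\alpha\,\OPT.
\]
Lemma~\ref{lem:mono} gives $\REV(M_{\vDh},\vDs)\ge\OPT(\vDh)\ge p\hQ_1(p)$, which completes the proof.
\end{proof}

\end{document}
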